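\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{A Short Proof of Stationary Distribution Convergence for\\ $GI/GI/1+GI$ Queues in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Lee, Ward and Ye \cite{LWY20} states that the scaled stationary offered waiting time of the $GI/GI/1+GI$ queue converges in heavy traffic to a truncated normal law, together with its moments. The existing proofs combine a process-level diffusion limit with uniform stability estimates derived from fluid limits. We give an elementary proof that needs neither. It rests on two Taylor expansions of one step of the Markov chain seen by arriving customers: the first bounds the moments, and the second identifies the limit. The same proof covers primitives with only two finite moments, and gives convergence of the moment of the endpoint order $p-1$ when they have $p$ finite moments.
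\end{abstract}

\noindent{\it Keywords: Customer Abandonment; Heavy Traffic; Stationary Distribution; Embedded Markov Chain}

\section{Introduction}

The stationary distribution of a queue with impatient customers is seldom available in closed form, and it is usual to approximate it by that of a diffusion. For the single server FIFO queue with general inter-arrival, service and patience times, Ward and Glynn \cite{WG05} showed that the scaled offered waiting time process converges to a reflected Ornstein-Uhlenbeck process. They left open whether the stationary distributions converge as well.

Lee, Ward and Ye \cite{LWY20} proved that they do, by the limit interchange method of \cite{GZ06,BL09}. Their proof obtains pathwise stability from fluid and hydrodynamic limits, upgrades it to moment stability, and then passes through return time estimates to reach tightness. The process-level theorem identifies the limit. Their sequel \cite{LWY21}, which allows scaled patience times, contains the simplest proof we know of. It removes the hydrodynamic limits and keeps the other steps.

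{\em This paper proves the full theorem of \cite{LWY20}, including existence and uniqueness of the stationary distributions, from the first two moments of one step of a one-dimensional Markov chain and an $L^p$ bound on that step.} In continuous time the Markov state must include the residual arrival time, and this is the obstacle to a generator argument noted in \cite{LWY20,LWY21}. At arrival epochs that coordinate disappears. We therefore work there, and return to continuous time by an exact formula, which shows that the two stationary laws differ by at most one scaled service time and one scaled residual arrival time. No process-level limit, regulator mapping, renewal moment estimate or Harris recurrence theory is used.

The ingredients are classical, and the contribution is their combination for this model. The embedded chain, its stability, and its relation to the continuous-time process were studied by Baccelli, Boyer and H\'ebuterne \cite{BBH84}. Expanding the stationary Lindley equation, and showing that the squared idle time is negligible, is Kingman's argument for the $GI/GI/1$ queue \cite{K62}. We also use Foster's drift argument \cite{F53}, the cycle formula for regenerative processes \cite{A03}, and Stein's characterization of a density by a first-order equation \cite{S86}. For stationary limits of other chains with small drift see \cite{BFK92}, and for polynomial test functions in heavy traffic see \cite{ES12}.

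Several recent papers treat neighboring models directly in stationarity. The closest is Huang and Gurvich \cite{HG18}, who obtain error bounds for the $M/GI/1+GI$ queue by comparing generators. Jhunjhunwala, Zubeldia and Maguluri \cite{JZM22} derive a truncated normal limit by transforms, for discrete-time queues with bounded arrivals and services and geometric patience. General inter-arrival times are handled through the basic adjoint relationship in \cite{BDM17,BS24,KMS26}, for models without patience times. Unlike \cite{HG18,BS24}, we give no rate of convergence.

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the theorems. Section~\ref{sec:moment} proves the drift inequality and states two lemmas about the embedded chain. The theorems are deduced in Section~\ref{sec:main}, and the lemmas are proved in Section~\ref{sec:lemmas}.

\medskip
\noindent{\bf Notation and Terminology.} We write $\equiv$ for a definition, $\Rightarrow$ for convergence in distribution, $\R_+\equiv[0,\infty)$, $x\wedge y\equiv\min\{x,y\}$ and $x^\pm\equiv\max\{\pm x,0\}$. The integral of $h$ against a measure $\nu$ is $\nu(h)$. The smooth functions on $\R$ with compact support form the space $C_c^\infty$.

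\section{The Model and Known Results}\label{sec:model}

Let $\{u_i,i\ge2\}$, $\{v_i,i\ge1\}$ and $\{d_i,i\ge1\}$ be independent i.i.d.\ sequences of finite nonnegative random variables, and let $u,v,d$ be independent generic copies. Let $F$ be the distribution function of $d$. We take $\E u=\E v=1$ and $F(0)=0$; these conventions are implicit in \cite{LWY20} and explicit in \cite{LWY21}.

In the $n$-th system, customer $i$ arrives at time $t_i^n$ with service time $v_i/\mu^n$ and patience time $d_i$. The time $t_1^n>0$ is part of the initial condition, and $t_{i+1}^n\equiv t_i^n+u_{i+1}/\lambda^n$. The assumptions are those of \cite{LWY20}, except that we also allow $p=2$.
\begin{enumerate}
\item[($\mathbb A$1)] $\E[u^p+v^p]<\infty$ for some $p\in[2,\infty)$, and $F$ has a right derivative $F'(0)\in(0,\infty)$.
\item[($\mathbb A$2)] $\lambda^n\equiv n\lambda$ with $\lambda>0$, and the rates $\mu^n>0$ satisfy $\sqrt n\,(\lambda-\mu^n/n)\to\theta\in\R$.
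\item[($\mathbb A$3)] $\PP(u>s)>0$ for every $s>0$.
\end{enumerate}

\noindent{\bf The Offered Waiting Time Process}

A customer adds work only if his patience exceeds the work ahead of him. Thus the offered waiting time satisfies
\begin{equation}\label{eq:V}
V^n(t)=V^n(0)+\sum_{i:\,t_i^n\le t}\frac{v_i}{\mu^n}\one_{[V^n(t_i^n-)<d_i]}-\int_0^t\one_{[V^n(s)>0]}\,ds .
\end{equation}
If $\PP(u=0)>0$, customers who arrive together are taken in order, and $V^n(t_i^n-)$ means the work ahead of customer $i$. The Appendix covers the other possible reading of \eqref{eq:V} in that case.

\medskip
\noindent{\bf The Truncated Normal Approximation}

Put $\sigma^2\equiv\lambda^{-1}(\var u+\var v)$, which is positive by ($\mathbb A$3). Let $V(\infty)$ have the density
\begin{equation}\label{eq:f}
f(x)\equiv c_f\exp\left\{\frac{2}{\sigma^2}\left(\frac{\theta}{\lambda}x-\frac{F'(0)}{2}x^2\right)\right\},\qquad x\ge0,
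\end{equation}
where $c_f$ is a normalizing constant. This is the normal law with mean $\theta/(\lambda F'(0))$ and variance $\sigma^2/(2F'(0))$, conditioned to be nonnegative. It is the stationary law of the diffusion limit in \cite{WG05}, although we will not use this fact.

\section{The Existence and Convergence Results}\label{sec:results}

Let $\tau^n(t)$ be the time from $t$ to the first arrival after $t$. Then $\mathbb X^n\equiv(\tau^n,V^n)$ is a Markov process on $(0,\infty)\times\R_+$. Write $\wt V^n\equiv\sqrt n\,V^n$.

\begin{theorem}\label{thm:exist}\textsc{(Existence and Uniqueness)}
Under $(\mathbb A1)$--$(\mathbb A3)$, the process $\mathbb X^n$ has exactly one stationary distribution $\pi^n$, for every $n\ge1$.
\end{theorem}

\begin{theorem}\label{thm:conv}\textsc{(Stationary Convergence)}
Under $(\mathbb A1)$--$(\mathbb A3)$, let $\wt V^n(\infty)$ have the law of $\wt V^n(0)$ when $\mathbb X^n(0)\sim\pi^n$. As $n\to\infty$:
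\begin{enumerate}
\item[(a)] \textsc{(Distribution)} $\wt V^n(\infty)\Rightarrow V(\infty)$.
\item[(b)] \textsc{(Moments)} $\E[\wt V^n(\infty)^m]\to\E[V(\infty)^m]$ for every $m\in(0,p-1]$.
\end{enumerate}
\end{theorem}

For $p>2$ and $m<p-1$, these are Theorems 1 and 2 of \cite{LWY20}. The range of $m$ in (b) cannot be enlarged; see Remark~\ref{rem:sharp}.

\section{Uniform Moment Estimates}\label{sec:moment}

\subsection{The Embedded Chain and Its Scaling}

Set $\eps_n\equiv1/(\lambda\sqrt n)$ and $\rho_n\equiv\lambda^n/\mu^n$. For $x\ge0$ define
\[
S_n(x)\equiv\rho_n v\,\one_{[d>x/\sqrt n]},\qquad \xi_n(x)\equiv S_n(x)-u,
\]
and let $S_{n,i}(x)$ be $S_n(x)$ with $(v_i,d_i)$ in place of $(v,d)$. By \eqref{eq:V}, the scaled offered waits $W_i^n\equiv\wt V^n(t_i^n-)$ satisfy
\[
W_{i+1}^n=\bigl(W_i^n+\eps_n(S_{n,i}(W_i^n)-u_{i+1})\bigr)^+ .
\]
They form a Markov chain, driven by the i.i.d.\ triples $(v_i,d_i,u_{i+1})$, with transition operator $P_nh(x)\equiv\E h\bigl((x+\eps_n\xi_n(x))^+\bigr)$. We write $\PP_x$ and $\E_x$ when $W_1^n=x$.

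The steps have a common bound:
\[
|\xi_n(x)|\le Z\equiv u+v\sup_n\rho_n,\qquad \E Z^p<\infty .
\]
Their first two moments are given by
\begin{align*}
b_n(x)&\equiv\eps_n^{-1}\E\xi_n(x)=\lambda\sqrt n\,(\rho_n-1)-\lambda\rho_n\sqrt n\,F(x/\sqrt n),\\
a_n(x)&\equiv\E[\xi_n(x)^2]=(\rho_n^2\E v^2-2\rho_n)\bigl(1-F(x/\sqrt n)\bigr)+\E u^2 .
\end{align*}
Now $\lambda\sqrt n(\rho_n-1)\to\theta$, and $F(y)=F'(0)y+o(y)$ as $y\downarrow0$. Hence, uniformly on compact sets,
\begin{equation}\label{eq:ab}
b_n(x)\to b(x)\equiv\theta-\lambda F'(0)x,\qquad a_n(x)\to a\equiv\lambda\sigma^2 .
\end{equation}
Each $b_n$ is non-increasing, and there is a $K<\infty$ such that
\begin{equation}\label{eq:K}
b_n(x)\le-\lambda/2\qquad\text{for all }x\ge K\text{ and all }n\ge1 .
\end{equation}
Indeed, any $K\ge0$ with $b(K)<-\lambda/2$ works for all but finitely many $n$. It can be enlarged to cover the remaining $n$, because $b_n(x)\to-\lambda\sqrt n$ as $x\to\infty$.

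\subsection{The Drift Inequality and Its Consequences}

\begin{proposition}\label{prop:drift}
Let $\psi_n(x)\equiv x^{p-1}|b_n(x)|$. There is a $C\in(0,\infty)$ such that, for all $n\ge1$ and $x\ge0$,
\begin{equation}\label{eq:drift}
\eps_n^{-2}\bigl(\E_x[(W_2^n)^p]-x^p\bigr)\le C-\psi_n(x).
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
Taylor's formula for the $C^2$ function $|\cdot|^p$ gives
\[
((x+z)^+)^p\le|x+z|^p\le x^p+px^{p-1}z+p^2z^2(x+|z|)^{p-2}.
\]
Take $z=\eps_n\xi_n(x)$, so that $x+|z|\le(1+x)(1+Z/\lambda)$. The left side of \eqref{eq:drift} is then at most
\[
px^{p-1}b_n(x)+C_1(1+x)^{p-2},\qquad C_1\equiv p^2\,\E[Z^2(1+Z/\lambda)^{p-2}]<\infty .
\]
Add $\psi_n(x)$ to this bound. For $x\le K$, the sum is bounded uniformly in $n$ by \eqref{eq:ab}. For $x\ge K$, it is at most $-\frac\lambda2(p-1)x^{p-1}+C_1(1+x)^{p-2}$ by \eqref{eq:K}, and this is bounded above.
\end{proof}

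Let $N\equiv\min\{i\ge1:W_{i+1}^n=0\}$. Under $\PP_0$, this is the number of customers in a busy cycle.

\begin{lemma}\label{lem:stable}\textsc{(Stability of the Chain)}
For every $n$ and $x$ we have $\E_xN<\infty$, and
\begin{equation}\label{eq:nu}
\nu_n(h)\equiv\frac1{\E_0N}\,\E_0\sum_{i=1}^Nh(W_i^n)
\end{equation}
defines an invariant distribution for $P_n$. If $W^n\sim\nu_n$, then $\{(W^n)^{p-1}\}_{n\ge1}$ is uniformly integrable. In particular, the $W^n$ are integrable and tight.
\end{lemma}

From now on $W^n\sim\nu_n$ is independent of $(u,v,d)$.

\begin{lemma}\label{lem:balance}\textsc{(Asymptotic Balance)}
If $g\in C_c^\infty$ and $g(0)=0$, then
\[
\E\left[\frac a2\,g'(W^n)+b(W^n)g(W^n)\right]\to0\qquad\text{as }n\to\infty .
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}. For the first, the left side of \eqref{eq:drift} telescopes along the chain, so the stationary mean of $\psi_n$ is at most $C$. The second is the equation $\nu_nP_n=\nu_n$ expanded to order $\eps_n^2$, where the condition $g(0)=0$ makes the reflection negligible.

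\section{Proofs of the Main Results (Theorems~\ref{thm:exist} and~\ref{thm:conv})}\label{sec:main}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exist}]
At time $t=t_i^n+s/\lambda^n$, with $0\le s<u_{i+1}$, we have
\begin{equation}\label{eq:path}
\tau^n(t)=(u_{i+1}-s)/\lambda^n,\qquad
\wt V^n(t)=\bigl(W_i^n+\eps_n(S_{n,i}(W_i^n)-s)\bigr)^+ .
\end{equation}
So, by Lemma~\ref{lem:stable}, the arrivals with $W_i^n=0$ cut the path of $\mathbb X^n$ into i.i.d.\ cycles, after an a.s.\ finite delay. By Wald's identity the mean cycle duration is $\E_0N/\lambda^n\in(0,\infty)$. Let $(Q_t)$ be the semigroup of $\mathbb X^n$, and let $H$ be bounded and measurable. The strong law of large numbers over cycles and bounded convergence give, for every initial state $y$,
\begin{equation}\label{eq:pi}
\lim_{t\to\infty}\frac1t\int_0^tQ_sH(y)\,ds=\pi^n(H)\equiv\frac{\lambda^n}{\E_0N}\,\E_0\int_{t_1^n}^{t_{N+1}^n}H(\mathbb X^n(s))\,ds .
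\end{equation}
Replacing $H$ by $Q_rH$ only shifts the interval of integration on the left, so it does not change the limit. Hence the probability measure $\pi^n$ is stationary. Integrating \eqref{eq:pi} against any stationary distribution $\pi'$ gives $\pi'(H)=\pi^n(H)$, which proves uniqueness.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:conv}]
We first express $\wt V^n(\infty)$ through $W^n$. For bounded measurable $h$, \eqref{eq:path} and \eqref{eq:pi} give
\begin{align*}
\E h(\wt V^n(\infty))
&=\frac1{\E_0N}\,\E_0\sum_{i=1}^N\int_0^{u_{i+1}}h\Bigl(\bigl(W_i^n+\eps_n(S_{n,i}(W_i^n)-s)\bigr)^+\Bigr)\,ds\\
&=\int_0^\infty\PP(u>s)\,\E h\Bigl(\bigl(W^n+\eps_n(S_n(W^n)-s)\bigr)^+\Bigr)\,ds .
\end{align*}
The second equality uses \eqref{eq:nu} and the independence of $(v_i,d_i,u_{i+1})$ from $(W_i^n,\one_{[N\ge i]})$. Let $u^*$ have density $\PP(u>s)$ on $\R_+$ and be independent of everything else. We may therefore take
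\begin{equation}\label{eq:rep}
\wt V^n(\infty)=\bigl(W^n+\eps_n(S_n(W^n)-u^*)\bigr)^+ .
\end{equation}

\noindent{\bf Part (a):}
By \eqref{eq:rep}, $|\wt V^n(\infty)-W^n|\le\eps_n(Z+u^*)\to0$. Since $\{\nu_n\}$ is tight, it suffices to show that every subsequential weak limit $\nu$ of $\{\nu_n\}$ has density $f$.

Take $h\in C_c^\infty$ with $\int_0^\infty hf=0$, and put
\[
g(x)\equiv\frac{2}{af(x)}\int_0^xh(y)f(y)\,dy,\qquad x\ge0 .
\]
This function is smooth, and it vanishes at $0$ and for all large $x$. Extend it to an element of $C_c^\infty$. By \eqref{eq:f} we have $\frac a2f'=bf$, so
\[
\frac a2g'+bg=\frac{a}{2f}(fg)'=h\qquad\text{on }\R_+ .
\]
Lemma~\ref{lem:balance} now gives $\nu(h)=0$. Thus the linear functional $\nu$ on $C_c^\infty$ vanishes on the kernel of $h\mapsto\int_0^\infty hf$, and so it is a multiple of that functional. Both are given by probability measures, so $\nu$ has density $f$.

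\smallskip
\noindent{\bf Part (b):}
By \eqref{eq:rep}, $0\le\wt V^n(\infty)\le W^n+Z/\lambda$. Hence $\{\wt V^n(\infty)^{p-1}\}_{n\ge1}$ is uniformly integrable by Lemma~\ref{lem:stable}, and (b) follows from (a).
\end{proof}

\begin{remark}\label{rem:sharp}\textsc{(Range of Moments)}
The first customer of a cycle brings work $v_1/\mu^n$, and work drains at rate at most one. The integral of $(V^n)^m$ over a cycle is therefore at least $(v_1/\mu^n)^{m+1}/(m+1)$. By \eqref{eq:pi}, if $\E v^{m+1}=\infty$ then $\E[\wt V^n(\infty)^m]=\infty$ for every $n$. So (b) can fail for any $m>p-1$.
\end{remark}

\section{Proofs of Lemmas~\ref{lem:stable} and~\ref{lem:balance}}\label{sec:lemmas}

\begin{proof}[\bf Proof of Lemma~\ref{lem:stable}]
Fix $n$ and write $W_i\equiv W_i^n$. By \eqref{eq:K}, there is an $r$ such that $\psi_n\ge C+1$ on $[r,\infty)$. For $x\le r$, assumption ($\mathbb A$3) gives
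\[
\PP_x(W_2=0)\ge\delta\equiv\PP(u\ge\rho_nv+r/\eps_n)>0 .
\]
Put $L(x)\equiv\eps_n^{-2}x^p+\delta^{-1}(C+1)\one_{[x>0]}$. By \eqref{eq:drift}, $P_nL$ is finite, and for every $x>0$,
\[
P_nL(x)-L(x)\le C-\psi_n(x)-\delta^{-1}(C+1)\PP_x(W_2=0)\le-1 .
\]
Thus $L(W_{(i\wedge N)+1})+(i\wedge N)$, $i\ge1$, is a supermartingale. Since $L\ge0$, it follows that $\E_xN\le1+P_nL(x)<\infty$.

The visits to $0$ cut the chain into i.i.d.\ cycles. For bounded measurable $h$, the strong law of large numbers and bounded convergence give
\begin{equation}\label{eq:avg}
\lim_{k\to\infty}\frac1k\sum_{i=1}^k\E_0h(W_i)=\nu_n(h).
\end{equation}
Replacing $h$ by $P_nh$ shifts the index by one, so $\nu_n$ is invariant.

By \eqref{eq:drift} and induction on $k$,
\[
0\le\eps_n^{-2}\E_0W_{k+1}^p\le kC-\sum_{i=1}^k\E_0\psi_n(W_i).
\]
Apply \eqref{eq:avg} to $\psi_n\wedge M$ and let $M\to\infty$, to obtain $\nu_n(\psi_n)\le C$. Since $|b_n|$ is positive and non-decreasing on $[K,\infty)$,
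\[
\E\bigl[(W^n)^{p-1}\one_{[W^n>x]}\bigr]\le C/|b_n(x)|,\qquad x\ge K .
\]
In particular each $(W^n)^{p-1}$ is integrable. As $n\to\infty$ the right side tends to $C/|b(x)|$, which tends to $0$ as $x\to\infty$. This proves uniform integrability.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:balance}]
Put $Y_n\equiv W^n+\eps_n\xi_n(W^n)$ and $R_n\equiv Y_n^-/\eps_n$. Then $0\le R_n\le u$, and $Y_n^+=Y_n+\eps_nR_n$ has the same law as $W^n$. Equating their finite means gives
\[
\E R_n=-\E\xi_n(W^n)=1-\rho_n+\rho_n\E F(W^n/\sqrt n)\to0,
\]
because the $W^n$ are tight and $F(0+)=0$. For every $M>0$ we have $R_n^2\le MR_n+u^2\one_{[u>M]}$. Letting $n\to\infty$ and then $M\to\infty$ shows that $\E R_n^2\to0$.

Let $G(y)\equiv\int_0^yg$. This function is bounded, has bounded derivatives, and satisfies $G(0)=G'(0)=0$. So there is a constant $c$ such that, for all real $x,y,z$,
\[
|G(y)|\le cy^2,\qquad
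\left|G(x+z)-G(x)-g(x)z-\tfrac12g'(x)z^2\right|\le cz^2(1\wedge|z|).
\]
The first bound and $\E G(W^n)=\E G(Y_n^+)$ give
\[
|\E G(Y_n)-\E G(W^n)|=\bigl|\E[G(Y_n)\one_{[Y_n<0]}]\bigr|\le c\,\eps_n^2\,\E R_n^2 .
\]
Now use the second bound with $x=W^n$ and $z=\eps_n\xi_n(W^n)$. Taking expectations and dividing by $\eps_n^2$, we obtain
\[
\left|\E\left[\tfrac12a_n(W^n)g'(W^n)+b_n(W^n)g(W^n)\right]\right|
\le c\,\E R_n^2+c\,\E[Z^2(1\wedge\eps_nZ)]\to0 .
\]
Since $g$ has compact support, \eqref{eq:ab} allows us to replace $a_n$ and $b_n$ by $a$ and $b$.
\end{proof}

\section*{Appendix: Simultaneous Arrivals}

When $\PP(u=0)>0$, one could read $V^n(t_i^n-)$ in \eqref{eq:V} as a true left limit, so that all members of a batch see the same work. The proofs then apply with one step of the chain per batch, as follows.

The batch size $J\equiv\min\{j\ge1:u_{j+1}>0\}$ is geometric with mean $\kappa\equiv1/\PP(u>0)$. Replace $S_n(x)$ by $\sum_{j\le J}S_{n,j}(x)$, and replace $u$ by $u_{J+1}$, which is unbounded and independent of that sum. The new step is bounded in absolute value by $u_{J+1}+(\sup_n\rho_n)\sum_{j\le J}v_j\in L^p$. By Wald's identity its mean is $\kappa\eps_nb_n(x)$. Almost surely, it converges uniformly for $x$ in compact sets to $\sum_{j\le J}(v_j-u_{j+1})$, whose second moment is $\kappa a$ by Wald's second identity.

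Thus \eqref{eq:ab} holds with limits $\kappa b$ and $\kappa a$, which determine the same $f$, and \eqref{eq:K} still holds. The formulas for $\E R_n$ and for the mean cycle duration gain a factor $\kappa$. The law of $u^*$ is unchanged, since $\PP(u_{J+1}>s)/\kappa=\PP(u>s)$. The rest of the argument is identical.

\begin{thebibliography}{99}

\bibitem{A03} S. Asmussen. {\em Applied Probability and Queues}, 2nd ed. Springer, 2003.

\bibitem{BBH84} F. Baccelli, P. Boyer and G. H\'ebuterne. Single-server queues with impatient customers. {\em Adv. Appl. Probab.} 16:887--905, 1984.

\bibitem{BFK92} A. A. Borovkov, G. Fayolle and D. A. Korshunov. Transient phenomena for Markov chains and applications. {\em Adv. Appl. Probab.} 24:322--342, 1992.

\bibitem{BDM17} A. Braverman, J. G. Dai and M. Miyazawa. Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach. {\em Stochastic Systems} 7, 2017. arXiv:1510.01249.

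\bibitem{BS24} A. Braverman and Z. Scully. Diffusion approximation error for queueing systems with general primitives. arXiv:2407.12716.

\bibitem{BL09} A. Budhiraja and C. Lee. Stationary distribution convergence for generalized Jackson networks in heavy traffic. {\em Math. Oper. Res.} 34:45--56, 2009.

\bibitem{ES12} A. Eryilmaz and R. Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. {\em Queueing Systems} 72:311--359, 2012.

\bibitem{F53} F. G. Foster. On the stochastic matrices associated with certain queuing processes. {\em Ann. Math. Statist.} 24:355--360, 1953.

\bibitem{GZ06} D. Gamarnik and A. Zeevi. Validity of heavy traffic steady-state approximations in generalized Jackson networks. {\em Ann. Appl. Probab.} 16:56--90, 2006.

\bibitem{HG18} J. Huang and I. Gurvich. Beyond heavy-traffic regimes: universal bounds and controls for the single-server queue. {\em Oper. Res.} 66:1168--1188, 2018.

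\bibitem{JZM22} P. R. Jhunjhunwala, M. Zubeldia and S. T. Maguluri. Join-the-shortest queue with abandonment: critically loaded and heavily overloaded regimes. arXiv:2211.15050.

\bibitem{K62} J. F. C. Kingman. On queues in heavy traffic. {\em J. Roy. Statist. Soc. Ser. B} 24:383--392, 1962.

\bibitem{KMS26} M. Kobayashi, M. Miyazawa and Y. Sakuma. Heavy-traffic limit of stationary distributions of a state-dependent queue. arXiv:2604.08887.

\bibitem{LWY20} C. Lee, A. R. Ward and H.-Q. Ye. Stationary distribution convergence of the offered waiting processes for $GI/GI/1+GI$ queues in heavy traffic. {\em Queueing Systems} 94, 2020. arXiv:1504.00706.

\bibitem{LWY21} C. Lee, A. R. Ward and H.-Q. Ye. Stationary distribution convergence of the offered waiting processes in heavy traffic under general patience time scaling. {\em Queueing Systems} 99, 2021. arXiv:2102.04937.

\bibitem{S86} C. Stein. {\em Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.

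\bibitem{WG05} A. R. Ward and P. W. Glynn. A diffusion approximation for a $GI/GI/1$ queue with balking or reneging. {\em Queueing Systems} 50:371--400, 2005.

\end{thebibliography}

\end{document}
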